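\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\rddd}{\mathbb{R}^{4d}}
\newcommand{\zd}{\mathbb{Z}^{d}}
\newcommand{\zdd}{\mathbb{Z}^{2d}}
\newcommand{\zddd}{\mathbb{Z}^{4d}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrP}{\mathscr{P}}

\begin{document}

\title[Boundedness of $\tau$-Wigner distributions without Gabor frames]
{Characterization of boundedness of $\tau$-Wigner distributions without Gabor frames}
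\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Chen, Fan and Zhao characterized the boundedness of $\tau$-Wigner distributions on weighted modulation spaces by inequalities for sequences. We give a short proof of their characterization, for all exponents in $(0,\infty]$, all polynomially moderate weights and all $\tau\in[0,1]$. Two pointwise comparisons between short-time Fourier transforms and sequences take the place of Gabor frame theory, and the only tools needed are Plancherel's theorem and Minkowski's inequality. The same argument gives their characterization for Wiener amalgam targets, including the endpoints $\tau=0,1$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The Wigner distribution came from quantum mechanics \cite{Wigner} and is now a basic object of time-frequency analysis. It is the member $\tau=1/2$ of the family
\[
W_\tau(f_1,f_2)(x,\xi)=\int_{\rd}f_1(x+\tau t)\overline{f_2(x-(1-\tau)t)}\,e^{-2\pi i\xi\cdot t}\,dt,\qquad \tau\in[0,1].
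\]
Estimates for $W_\tau$ are dual to estimates for pseudodifferential operators, in the Weyl form when $\tau=1/2$ and in the Kohn--Nirenberg form when $\tau=0$. A natural scale for them is that of Feichtinger's modulation spaces $M^{p,q}_m$ \cite{Fei}, which impose a weighted mixed norm on the short-time Fourier transform (STFT)
\[
V_gf(x,\xi)=\int_{\rd}f(t)\overline{g(t-x)}\,e^{-2\pi it\cdot\xi}\,dt.
\]
The norms and the weight class $\scrP$ are defined in Section 2. Let $\calM^{p,q}_m$ be the closure of the Schwartz class $\calS$ in $M^{p,q}_m$. As in \cite{GCFZ}, the statement $W_\tau:\calM^{p_1,q_1}_{m_1}\times\calM^{p_2,q_2}_{m_2}\to Y$ means that
\[
\|W_\tau(f_1,f_2)\|_{Y}\lesssim\|f_1\|_{M^{p_1,q_1}_{m_1}}\|f_2\|_{M^{p_2,q_2}_{m_2}},\qquad f_1,f_2\in\calS(\rd).
\]
It is abbreviated to BMM when $Y$ is a modulation space, and to BMW when $Y$ is a Wiener amalgam space.

Sufficient conditions for BMM were given by Toft \cite{Toft}. The sharp unweighted exponents are due to Cordero--Nicola \cite{CN} and Cordero \cite{Cor}. Guo, Chen, Fan and Zhao then treated general weights, with the following main result.

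\begin{theorem}[Characterization of BMM, {\cite[Theorem 1.1]{GCFZ}}]\label{thm-M}
Let $p,q,p_i,q_i\in(0,\infty]$ and $m,m_i\in\scrP(\rdd)$ for $i=1,2$, and let $\tau\in[0,1]$. Put $m_J(z)=m(z_2,-z_1)$ and $\calI m_2(z)=m_2(-z)$. Then
\[
W_\tau:\calM^{p_1,q_1}_{m_1}(\rd)\times\calM^{p_2,q_2}_{m_2}(\rd)\longrightarrow M^{p,q}_{1\otimes m}(\rdd)
\]
if and only if all sequences $a,b$ on $\zdd$ satisfy
\begin{equation}\label{cd-M}
\|(a_kb_{n-k})\|_{l^{p,q}_{1\otimes m_J}}\lesssim\|a\|_{l^{p_1,q_1}_{m_1}}\|b\|_{l^{p_2,q_2}_{\calI m_2}}.
\end{equation}
When $p<\infty$, an equivalent condition is
\begin{equation}\label{cd-M-conv}
l^{p_1/p,q_1/p}_{m_1^p}(\zdd)\ast l^{p_2/p,q_2/p}_{\calI m_2^p}(\zdd)\subset l^{q/p,q/p}_{m_J^p}(\zdd).
\end{equation}
\end{theorem}

On the left of \eqref{cd-M}, and in similar expressions below, the $l^p$ norm is taken first, in $k=(k_1,k_2)\in\zdd$, and the weighted $l^q$ norm is then taken in $n=(n_1,n_2)\in\zdd$.

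For Wiener amalgam targets the endpoints $\tau=0,1$ behave differently, as was seen in \cite{DT,CDT}. The companion of Theorem \ref{thm-M} reads as follows.

\begin{theorem}[Characterization of BMW, {\cite[Theorem 1.4]{GCFZ}}]\label{thm-W}
Under the assumptions of Theorem \ref{thm-M},
\[
W_\tau:\calM^{p_1,q_1}_{m_1}(\rd)\times\calM^{p_2,q_2}_{m_2}(\rd)\longrightarrow W(\scrF L^p,L^q_m)(\rdd)
\]
if and only if all sequences $a,b$ on $\zdd$ satisfy
\begin{align}
\|(a_kb_{n-k})\|_{l^{p,q}_{1\otimes\widetilde m}}
&\lesssim\|a\|_{l^{p_1,q_1}_{m_1}}\|b\|_{l^{p_2,q_2}_{\widetilde{m_2}}}
&&\text{if }0<\tau<1,\label{cd-W}\\
\|(a_{n_1,k_1}b_{k_2,n_2})\|_{l^{p,q}_{1\otimes m}}
&\lesssim\|a\|_{l^{p_1,q_1}_{m_1}}\|b\|_{l^{p_2,q_2}_{m_2}}
&&\text{if }\tau=0,\label{cd-W0}\\
\|(a_{k_2,n_2}b_{n_1,k_1})\|_{l^{p,q}_{1\otimes m}}
&\lesssim\|a\|_{l^{p_1,q_1}_{m_1}}\|b\|_{l^{p_2,q_2}_{m_2}}
&&\text{if }\tau=1,\label{cd-W1}
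\end{align}
where $\widetilde m(z)=m((1-\tau)z_1,\tau z_2)$ and $\widetilde{m_2}(z)=m_2(\frac{1-\tau}{\tau}z_1,\frac{\tau}{1-\tau}z_2)$. When $p<\infty$, \eqref{cd-W} is equivalent to \eqref{cd-M-conv} with $\widetilde m,\widetilde{m_2}$ in place of $m_J,\calI m_2$.
\end{theorem}

The further characterizations of BMM and BMW in \cite{GCFZ} concern special weights. They are derived from these two theorems by arguments about sequences alone, which we do not revisit.

The proof of Theorem \ref{thm-M} in \cite{GCFZ} expands $W_0(f_1,f_2)$ in a Gabor frame. It relies on Walnut's existence theorem for such frames \cite{Wal}, on the invertibility of the frame operator on $M^1_v$ \cite{Gro}, and on the quasi-Banach sampling, synthesis and expansion theorems of Galperin--Samarah \cite{GS}. Since the frame lives on a fine lattice, one must also show that \eqref{cd-M} survives a refinement of the lattice. For Theorem \ref{thm-W}, a product theorem for amalgam spaces and an estimate for chirps are added, and the frame argument is repeated at the endpoints. The same frame theorems serve in the later work \cite{GZ} on multilinear Rihaczek distributions. We know of no other proof of Theorems \ref{thm-M} and \ref{thm-W}.

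Our purpose is to give a self-contained proof that needs none of this. Up to a phase, the STFT of $W_\tau(f_1,f_2)$ is a product of STFTs of $f_1$ and $f_2$. So there is no need to reconstruct any function from its coefficients, and it is enough to compare absolute values. For one fixed window $\phi$ we show, with control of the norms, that
\begin{itemize}
\item every $|V_\phi f|$ lies below a sequence, on large cubes around the lattice points;
\item every finitely supported nonnegative sequence lies below some $|V_\phi f|$, on small cubes around the lattice points.
\end{itemize}
Multiplying two bounds of the first kind gives sufficiency, and multiplying two of the second kind gives necessity.

The first comparison is a known amalgam estimate, due to Feichtinger--Gr\"ochenig \cite{FG} in the Banach range and to Galperin--Samarah \cite{GS} in general. Toft--Pfeuffer--Teofanov \cite{TPT} prove much more general versions without frames. We derive it in a few lines by the absorption argument familiar from Peetre-type maximal functions \cite{Pee,ST}. For the second comparison we keep the test functions and the positivity idea of \cite{GCFZ}, but take a window that is constant on a neighborhood of the support of the atom. The lower bound, obtained in \cite{GCFZ} at lattice points only, then holds on whole cubes and can simply be integrated.

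Section 2 contains the definitions and the proofs of two standard facts about the STFT. In Section 3 we prove the two comparisons and deduce both theorems.

\medskip
\textbf{Notations:}
For vectors, $|\cdot|$ is the \emph{maximum} norm. Points of $\rdd$ are written $z=(z_1,z_2)$ with $z_1,z_2\in\rd$, and $(1\otimes m)(z,\zeta)=m(\zeta)$. The constants in $\lesssim$ and $\sim$ may depend on the fixed data (dimension, exponents, weights, windows, $\tau$), but not on the functions, sequences or points being estimated. An inclusion such as \eqref{cd-M-conv} stands for the corresponding norm inequality. We write $\langle f,g\rangle=\int f\bar g$ and $\scrF f(\xi)=\hat f(\xi)=\int f(t)e^{-2\pi it\cdot\xi}dt$.

\section{PRELIMINARIES}

\subsection{Time-frequency representations}
All functions in this subsection are Schwartz functions. Put $\pi(z)g(t)=e^{2\pi iz_2\cdot t}g(t-z_1)$, so that
\begin{equation}\label{eq-shift}
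V_gf(z)=\langle f,\pi(z)g\rangle,\qquad |V_g(\pi(w)f)(z)|=|V_gf(z-w)|.
\end{equation}
Both $V_{f_2}f_1$ and $W_\tau(f_1,f_2)$ arise from $f_1\otimes\overline{f_2}$ by a measure preserving linear substitution followed by a partial Fourier transform. Hence they are Schwartz functions, and Plancherel's theorem gives Moyal's identities
\begin{equation}\label{eq-Moyal}
\langle V_{f_2}f_1,V_{g_2}g_1\rangle
=\langle f_1,g_1\rangle\overline{\langle f_2,g_2\rangle}
=\langle W_\tau(f_1,f_2),W_\tau(g_1,g_2)\rangle.
\end{equation}
The next formula is well known; see \cite{Gro} for $\tau=1/2$ and \cite{CDT} for general $\tau$.

\begin{lemma}[STFT of $W_\tau$]\label{lm-product}
If $g_1,g_2\ne0$, then $\Phi=W_\tau(g_1,g_2)\ne0$ and
\[
|V_\Phi W_\tau(f_1,f_2)(z,\zeta)|=|V_{g_1}f_1(u)|\,|V_{g_2}f_2(w)|,
\]
where $u=(z_1-\tau\zeta_2,\ z_2+(1-\tau)\zeta_1)$ and $w=(z_1+(1-\tau)\zeta_2,\ z_2-\tau\zeta_1)$.
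\end{lemma}

\begin{proof}
We have $u_2-w_2=\zeta_1$ and $\tau u_2+(1-\tau)w_2=z_2$. Taking $t+\zeta_2$ as the variable of integration in the definition of $W_\tau$, we get
\[
W_\tau(\pi(u)g_1,\pi(w)g_2)(x,\xi)=e^{2\pi i(\zeta_1\cdot x+\zeta_2\cdot(\xi-z_2))}\,\Phi(x-z_1,\xi-z_2).
\]
Pair $W_\tau(f_1,f_2)$ with both sides and use \eqref{eq-Moyal}. That identity also gives $\|\Phi\|_{L^2}=\|g_1\|_{L^2}\|g_2\|_{L^2}\neq0$.
\end{proof}

\subsection{Function spaces}
This subsection and the next apply in every dimension, and will also be used with $2d$ in place of $d$. The class $\scrP(\rdd)$ consists of the positive measurable functions $m$ such that, for some $s\ge0$,
\begin{equation}\label{eq-moderate}
m(z+w)\lesssim(1+|w|)^s\,m(z),\qquad z,w\in\rdd.
\end{equation}
It is stable under linear changes of variables. For $p,q\in(0,\infty]$ put
\[
\|F\|_{L^{p,q}_m}=\big\|\,\|F(z_1,z_2)m(z_1,z_2)\|_{L^p(dz_1)}\big\|_{L^q(dz_2)},
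\]
and define $l^{p,q}_m(\zdd)$ in the same way with counting measure. To a sequence $a$ and a number $0<\delta\le1/2$ we attach the step function
\[
E_\delta a=\sum_{k\in\zdd}a_k\,\chi_{k+[-\delta,\delta)^{2d}}.
\]
The cubes are disjoint, and $m\sim m(k)$ on the cube around $k$. Thus, for fixed $\delta$,
\begin{equation}\label{eq-step}
\|E_\delta a\|_{L^{p,q}_m}\sim\|a\|_{l^{p,q}_m}.
\end{equation}

Given a window $g\in\calS(\rd)\setminus\{0\}$, the modulation (quasi-)norm is $\|f\|_{M^{p,q}_m}=\|V_gf\|_{L^{p,q}_m}$. For $H\in\calS(\rdd)$, the Wiener amalgam (quasi-)norm is
\begin{equation}\label{eq-amalgam}
\|H\|_{W(\scrF L^p,L^q_m)}=\|\scrF^{-1}H\|_{M^{p,q}_{1\otimes m}}
=\big\|\,m(z)\|V_\Phi H(z,\zeta)\|_{L^p(d\zeta)}\big\|_{L^q(dz)}.
\end{equation}
The second equality follows from Plancherel's theorem, if the window used for $\scrF^{-1}H$ is $\scrF^{-1}\Phi$.

\subsection{A pointwise estimate of the STFT}
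Given $p,q$ and a weight $m$ satisfying \eqref{eq-moderate}, put $r=\min\{1,p,q\}$, fix $N>s+2d/r$, and define
\[
\rho(z)=(1+|z|)^{-N},\qquad F^\sharp=(|F|^r\ast\rho^r)^{1/r}.
\]
Since $\rho(z-w)\rho(w-u)\le\rho(z-u)$, the function $F^\sharp$ varies slowly:
\begin{equation}\label{eq-slow}
F^\sharp(z)\le(1+|z-w|)^N F^\sharp(w).
\end{equation}
Since $p/r,q/r\ge1$, Minkowski's integral inequality in $L^{p/r,q/r}_{m^r}$ and \eqref{eq-moderate} give
\begin{equation}\label{eq-Mink}
\|F^\sharp\|_{L^{p,q}_m}^r\le\int_{\rdd}\rho(w)^r\,\|F(\cdot-w)\|_{L^{p,q}_m}^r\,dw\lesssim\|F\|_{L^{p,q}_m}^r.
\end{equation}

\begin{lemma}\label{lm-pointwise}
Fix $g,\psi\in\calS(\rd)\setminus\{0\}$. Then $|V_\psi f|\lesssim(V_gf)^\sharp$ on $\rdd$ for all $f\in\calS(\rd)$.
\end{lemma}

\begin{proof}
By \eqref{eq-Moyal}, $\|g\|_{L^2}^2V_\psi f(w)=\langle V_gf,V_g(\pi(w)\psi)\rangle$. By \eqref{eq-shift} and $|V_g\psi|\lesssim\rho$,
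\begin{equation}\label{eq-repr}
|V_\psi f(w)|\lesssim\int_{\rdd}|V_gf(u)|\,\rho(w-u)\,du.
\end{equation}
Fix $z$ and put $G(u)=|V_gf(u)|\rho(z-u)$. Multiplying the case $\psi=g$ of \eqref{eq-repr} by $\rho(z-w)$ shows that $\|G\|_{L^\infty}\lesssim\|G\|_{L^1}$. Hence
\[
\|G\|_{L^1}\le\|G\|_{L^\infty}^{1-r}\|G\|_{L^r}^r\lesssim\|G\|_{L^1}^{1-r}\|G\|_{L^r}^r.
\]
As $\|G\|_{L^1}$ is finite, $\|G\|_{L^1}\lesssim\|G\|_{L^r}=(V_gf)^\sharp(z)$. Now use \eqref{eq-repr} with $w=z$.
\end{proof}

Together with \eqref{eq-Mink}, the lemma shows that all windows give equivalent modulation (quasi-)norms on $\calS$. The same is then true of \eqref{eq-amalgam}, so we may choose windows freely.

\section{Characterizations: discretization by step functions}

\subsection{Comparison between STFTs and sequences}
From now on we fix a window $\phi\in C_c^\infty(\rd)$ with
\[
\phi(t)=1\ \text{ for }|t|\le\tfrac14,\qquad \phi(t)=0\ \text{ for }|t|\ge\tfrac12.
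\]

\begin{lemma}[Two comparisons]\label{lm-compare}
Let $p,q\in(0,\infty]$, $m\in\scrP(\rdd)$ and $R\ge1$ be fixed.
\begin{enumerate}
\item[(i)] For every $f\in\calS(\rd)$ there is a sequence $a$ with $\|a\|_{l^{p,q}_m}\lesssim\|f\|_{M^{p,q}_m}$ and
\[
|V_\phi f(z)|\le a_k\qquad\text{whenever }k\in\zdd,\ |z-k|\le R.
\]
\item[(ii)] For every finitely supported $a\ge0$ there is $f\in\calS(\rd)$ with $\|f\|_{M^{p,q}_m}\lesssim\|a\|_{l^{p,q}_m}$ and
\[
|V_\phi f(z)|\ge a_k\qquad\text{whenever }k\in\zdd,\ |z-k|\le\tfrac18.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a_k=\sup_{|z-k|\le R}|V_\phi f(z)|$. Lemma \ref{lm-pointwise} and \eqref{eq-slow} give $E_{1/2}a\lesssim(V_\phi f)^\sharp$, and the norm bound follows from \eqref{eq-step} and \eqref{eq-Mink}.

(ii) Choose a smooth $\gamma$ supported in $|t|\le\frac18$, with $\hat\gamma\ge0$ everywhere and $\hat\gamma(\xi)\ge1$ for $|\xi|\le\frac18$. A large multiple of $\eta\ast\eta$ will do, where $\eta\ge0$ is a nonzero even bump function supported close enough to the origin. Put
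\[
f=\sum_{k\in\zdd}a_k\,\pi(k)\gamma .
\]
Suppose $|z-k|\le\frac18$. Then $\phi(\cdot-z_1)$ equals $1$ on the support of $\gamma(\cdot-k_1)$, and vanishes on the support of $\gamma(\cdot-j)$ for every other $j\in\zd$. Therefore
\[
V_\phi f(z)=\sum_{l\in\zd}a_{k_1,l}\int_{\rd}\gamma(t-k_1)e^{2\pi i(l-z_2)\cdot t}\,dt
=e^{-2\pi ik_1\cdot z_2}\sum_{l\in\zd}a_{k_1,l}\,\hat\gamma(z_2-l),
\]
because $e^{2\pi il\cdot k_1}=1$. All terms of the last sum are nonnegative, and the term $l=k_2$ is at least $a_k$. This proves the lower bound.

Next, \eqref{eq-shift}, $|V_\phi\gamma|\lesssim\rho$ and $r\le1$ give, for every $z\in\rdd$,
\[
|V_\phi f(z)|\lesssim\sum_ka_k\,\rho(z-k)\le\Big(\sum_ka_k^r\,\rho(z-k)^r\Big)^{1/r}\sim(E_{1/2}a)^\sharp(z).
\]
The norm bound follows again from \eqref{eq-Mink} and \eqref{eq-step}.
\end{proof}

We now multiply these comparisons. Let $A_1,A_2:\rddd\to\rdd$ be fixed linear maps with integer matrices, and write
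\[
B(F_1,F_2)(X)=F_1(A_1X)\,F_2(A_2X).
\]
This is a function on $\rddd$ if $F_1,F_2$ are functions on $\rdd$, and a sequence on $\zddd$ if they are sequences on $\zdd$.

\begin{proposition}\label{pp-transfer}
Let $p,q,p_i,q_i\in(0,\infty]$ and $m_i\in\scrP(\rdd)$ for $i=1,2$, and let $\omega\in\scrP(\rddd)$. The inequality
\begin{equation}\label{eq-cont}
\|B(V_\phi f_1,V_\phi f_2)\|_{L^{p,q}_\omega}\lesssim\|f_1\|_{M^{p_1,q_1}_{m_1}}\|f_2\|_{M^{p_2,q_2}_{m_2}}
\end{equation}
holds for all $f_1,f_2\in\calS(\rd)$ if and only if all sequences $a,b$ on $\zdd$ satisfy
\begin{equation}\label{eq-disc}
\|B(a,b)\|_{l^{p,q}_\omega}\lesssim\|a\|_{l^{p_1,q_1}_{m_1}}\|b\|_{l^{p_2,q_2}_{m_2}}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $R\ge1$ with $|A_iX|\le R|X|$ for all $X$ and $i=1,2$, and put $\delta=1/(8R)$. We apply Lemma \ref{lm-compare} to the $i$th factor with the parameters $p_i,q_i,m_i$.

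\textbf{``Only if'' part.}
By monotone convergence we may assume that $a,b$ are nonnegative and finitely supported. Let $f_1,f_2$ be the functions given by Lemma \ref{lm-compare}(ii). If $K\in\zddd$ and $|X-K|\le\delta$, then $|A_iX-A_iK|\le\frac18$. Hence
\[
E_\delta B(a,b)\le|B(V_\phi f_1,V_\phi f_2)|.
\]
Now \eqref{eq-disc} follows from \eqref{eq-step}, \eqref{eq-cont} and the norm bounds for $f_1,f_2$.

\textbf{``If'' part.}
Given $f_1,f_2$, let $a,b$ be the sequences given by Lemma \ref{lm-compare}(i). If $K\in\zddd$ and $|X-K|\le\frac12$, then $|A_iX-A_iK|\le R$. Hence
\[
|B(V_\phi f_1,V_\phi f_2)|\le E_{1/2}B(a,b).
\]
Now \eqref{eq-cont} follows from \eqref{eq-step}, \eqref{eq-disc} and the norm bounds for $a,b$.
\end{proof}

Only changes of variables remain. Below, $X=(u,y)\in\rdd\times\rdd$, and mixed norms are taken first in $u$ and then in $y$.

\subsection{Discretization for BMM}

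\begin{proof}[Proof of Theorem \ref{thm-M}]
Use Lemma \ref{lm-product} with $g_1=g_2=\phi$, and write $\zeta=(y_2,-y_1)$. Then $m(\zeta)=m_J(y)$ and $w=u-y$. For fixed $\zeta$ the map $z\mapsto u$ is a translation, so
\[
\|W_\tau(f_1,f_2)\|_{M^{p,q}_{1\otimes m}}\sim\|V_\phi f_1(u)\,V_\phi f_2(u-y)\|_{L^{p,q}_{1\otimes m_J}}.
\]
By Proposition \ref{pp-transfer} with $A_1X=u$ and $A_2X=u-y$, BMM is equivalent to
\[
\|(a_kb_{k-n})\|_{l^{p,q}_{1\otimes m_J}}\lesssim\|a\|_{l^{p_1,q_1}_{m_1}}\|b\|_{l^{p_2,q_2}_{m_2}}.
\]
Replacing $(b_k)$ by $(b_{-k})$ turns this into \eqref{cd-M}. For $p<\infty$, the $p$th power of \eqref{cd-M} is the inequality \eqref{cd-M-conv} for the sequences $|a|^p$ and $|b|^p$, and it suffices to test \eqref{cd-M-conv} on nonnegative sequences.
\end{proof}

\begin{remark}
The form $1\otimes m$ of the target weight plays no role. For any $\Omega\in\scrP(\rddd)$, the same proof characterizes boundedness into $M^{p,q}_\Omega(\rdd)$ by \eqref{cd-M}, with $1\otimes m_J$ replaced by
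\[
\omega(k,n)=\Omega\big(k_1-\tau n_1,\ k_2-(1-\tau)n_2,\ n_2,\ -n_1\big).
\]
\end{remark}

\subsection{Discretization for BMW}

\begin{proof}[Proof of Theorem \ref{thm-W}]
We insert Lemma \ref{lm-product} into \eqref{eq-amalgam}, where the inner variable is $\zeta$.

\textbf{Case 1: $0<\tau<1$.}
Put $\lambda=(1-\tau)/\tau$, $g_1=\phi$, $g_2=\phi(\cdot/\lambda)$ and $h=f_2(\lambda\,\cdot)$. A dilation in the integral defining the STFT gives
\[
V_{g_2}f_2(\lambda x,\xi/\lambda)=\lambda^dV_\phi h(x,\xi),
\qquad\text{so}\qquad
\|f_2\|_{M^{p_2,q_2}_{m_2}}\sim\|h\|_{M^{p_2,q_2}_{\widetilde{m_2}}}.
\]
Write $z=((1-\tau)y_1,\tau y_2)$. Then $m(z)=\widetilde m(y)$ and $w=(\lambda(y_1-u_1),(y_2-u_2)/\lambda)$. For fixed $z$ the map $\zeta\mapsto u$ is an affine bijection whose Jacobian does not depend on $z$. Hence
\[
\|W_\tau(f_1,f_2)\|_{W(\scrF L^p,L^q_m)}\sim\|V_\phi f_1(u)\,V_\phi h(y-u)\|_{L^{p,q}_{1\otimes\widetilde m}}.
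\]
Since $f_2\mapsto h$ is a bijection of $\calS(\rd)$, Proposition \ref{pp-transfer} shows that BMW is equivalent to \eqref{cd-W}. The convolution form follows by taking $p$th powers, as before.

\textbf{Case 2: $\tau=0,1$.}
Take $g_1=g_2=\phi$ and $y=z$. As the new inner variable $u$, take $(z_2+\zeta_1,z_1+\zeta_2)$ if $\tau=0$, and $(z_2-\zeta_1,z_1-\zeta_2)$ if $\tau=1$. This gives
\begin{align*}
\|W_0(f_1,f_2)\|_{W(\scrF L^p,L^q_m)}&\sim\|V_\phi f_1(y_1,u_1)\,V_\phi f_2(u_2,y_2)\|_{L^{p,q}_{1\otimes m}},\\
\|W_1(f_1,f_2)\|_{W(\scrF L^p,L^q_m)}&\sim\|V_\phi f_1(u_2,y_2)\,V_\phi f_2(y_1,u_1)\|_{L^{p,q}_{1\otimes m}}.
\end{align*}
By Proposition \ref{pp-transfer}, BMW is equivalent to \eqref{cd-W0} and to \eqref{cd-W1}, respectively.
\end{proof}

\end{document}
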